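\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[subsection]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathcal G}
\newcommand{\hG}{\hat{\mathcal G}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{A Short Proof of Sphericity for Oriented Interval Greedoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Saliola and H.~Thomas proved that the covectors of an oriented interval
greedoid are the cells of a shellable regular CW-sphere. We give a short
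proof from the axioms. The facets of each cell are ordered so that the first
facet containing a given face is an explicit product of two covectors. This
one formula shows that the augmented poset of covectors is graded, is thin,
and has a recursive coatom ordering. The proof uses no minors, no
classification in low rank, and no results about oriented matroids.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Pick a region of a central hyperplane arrangement in $\mathbb R^n$, and travel
from it to the opposite region along a generic half of a great circle. Each
hyperplane is crossed exactly once. Listing the facets of the starting region
in the order in which their hyperplanes are crossed gives a shelling of its
boundary. This is a spherical form of the line shelling of Bruggesser and Mani
\cite{BM}.

Folkman and Lawrence \cite{FL} proved that the covectors of any oriented
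matroid are the cells of a regular CW-sphere. The proof of this Sphericity
Theorem in \cite[Chapter~4]{OM} constructs a shelling, with a maximal chain in
a poset of topes playing the part of the half circle.

Saliola and Thomas \cite{ST} introduced oriented interval greedoids, which
include oriented matroids, complexified arrangements, and the spheres that
Billera, Hsiao, and Provan \cite{BHP} attach to convex geometries. Their main
result extends the Sphericity Theorem to this class. The new difficulty is
that a cell may have several facets in the same hyperplane. Their proof
develops contraction and restriction, classifies the oriented interval
greedoids of ranks one and two, and identifies the tope graph with that of an
underlying oriented matroid. It then imports results on oriented matroids and
treats two kinds of coatom ordering by a simultaneous induction.

Our purpose is to prove their theorem (Theorem~\ref{t:sphere}), shellability
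included, without these steps. After some elementary facts about flats, the
argument rests on two lemmas. Lemma~\ref{l:cross} constructs the points
$\gamma_1,\dots,\gamma_m$ at which a half circle crosses the hyperplanes. We
sort the facets of a cell by hyperplane, and then by distance from the
crossing point. Lemma~\ref{l:first} says that the first facet containing a
face $\alpha$ is $\alpha\circ\gamma_j$, where $j$ numbers the first hyperplane
containing $\alpha$. The existence of this facet shows that the poset is
graded. Running the half circle backwards shows that it is thin. Applying the
lemma to a cell and to one of its facets gives a recursive coatom ordering.
The only outside result needed is a general criterion of Bj\"orner for posets,
which is also the last step in \cite{OM} and \cite{ST}.

Several ingredients come from earlier work. The use of crossing points to
order facets is from \cite[Section~4.3]{OM}. Breaking ties by a tope order
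inside the hyperplane is from \cite[\S6.2]{ST}, where that order has to be
specially chosen. The fact that $\alpha\circ\gamma$ is the region containing
$\alpha$ that is nearest to a region $\gamma$ is the gate property of Tits's
projections, whose connection with shellings is studied by Mahajan \cite{Mah}.
Our contribution is to combine these in a lemma that applies to every cell and
replaces the preliminary structure theory.

For completeness, we end by deducing the face enumeration formula of \cite{ST}.

\section{Interval Greedoids}

The facts in this section are known; see \cite{BZ} and \cite[\S\S2--3]{ST}.
We prove all of them.

\subsection{Definition}

An \defn{interval greedoid} $(E,\F)$ consists of a finite set $E$ and a
nonempty family $\F$ of subsets of $E$, called \defn{feasible}, such that for
$X,Y,Z\in\F$:
\begin{itemize}
\item[(IG1)] if $X$ is nonempty, then $X\setminus e\in\F$ for some $e\in X$;
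\item[(IG2)] if $|X|>|Y|$, then $Y\cup e\in\F$ for some $e\in X\setminus Y$;
\item[(IG3)] if $X\subseteq Y\subseteq Z$, $e\notin Z$, and $X\cup e$ and
$Z\cup e$ are feasible, then so is $Y\cup e$.
\end{itemize}
For $X\in\F$, put $\Gamma(X)=\{e\in E\setminus X: X\cup e\in\F\}$.
A \defn{basis} of a set $W\subseteq E$ is a maximal feasible subset of $W$.
By (IG2), all bases of $W$ have the same size, and a feasible $X\subseteq W$
is a basis of $W$ if and only if $\Gamma(X)\cap W=\varnothing$.

\subsection{Flats}

Call feasible sets $X$ and $Y$ equivalent if $\Gamma(X)=\Gamma(Y)$. The
equivalence classes $[X]$ are the \defn{flats}, and $\Phi$ is the set of flats.
For a flat $A$, let $\Gamma(A)$ be the common value of $\Gamma$ on its members,
and let $\xi(A)$ be the union of its members. These two sets are disjoint.
Write $A\le B$ if some member of $A$ contains some member of $B$.

\begin{Lemma}\label{l:flats}
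Let $A$ and $B$ be flats, and let $Y\in B$.
\begin{enumerate}
\item Any two bases of a set are equivalent. The members of $A$ are the bases
of $\xi(A)$.
\item A feasible set disjoint from $\Gamma(A)$ is contained in $\xi(A)$.
\item $A\le B\iff Y\subseteq\xi(A)\iff\xi(B)\subseteq\xi(A)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $X,X'$ be bases of $W$ and let $e\in\Gamma(X)$. By (IG2), $X\cup e$
contains an element of $\Gamma(X')$. That element is not in $W$, so it is $e$.
By symmetry, $\Gamma(X)=\Gamma(X')$. Each member of $A$ is a basis of $\xi(A)$,
since $\Gamma(A)\cap\xi(A)=\varnothing$, and the second claim follows.

(2) The members of $A$ are also bases of $E\setminus\Gamma(A)$. The given set
extends to a basis of $E\setminus\Gamma(A)$, which belongs to $A$ by (1).

(3) The third condition implies the second, and the second implies the first
on extending $Y$ to a basis of $\xi(A)$. Suppose that $A\le B$ but
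$\xi(B)\not\subseteq\xi(A)$. The set $W=\xi(A)\cap\xi(B)$ contains a member of
$B$, so its bases belong to $B$ by (1). Choose a minimal feasible subset of
$\xi(B)$ not contained in $\xi(A)$. By (IG1) it has the form $U\cup e$, with
$U\subseteq W$ feasible, and by (2) we have $e\in\Gamma(A)$. Extend $U$ to a
basis $V$ of $W$, and $V$ to a basis $X$ of $\xi(A)$. Both $U\cup e$ and
$X\cup e$ are feasible, so (IG3) gives $e\in\Gamma(V)=\Gamma(B)$. This
contradicts $e\in\xi(B)$.
\end{proof}

Thus $\Phi$ is a poset. Its greatest element is $[\varnothing]$, its least
element consists of the bases of $E$, and the join $A\vee B$ is the flat
containing the bases of $\xi(A)\cap\xi(B)$. Let $r$ be the size of a basis of
$E$, and define the \defn{rank} of a flat by $\rk[X]=r-|X|$. Then $A<B$ implies
$\rk A<\rk B$.

For a flat $B=[Y]$ and $e\in\Gamma(B)$, put $B_e=[Y\cup e]$. This flat is below
$B$ and has rank $\rk B-1$. We think of it as a hyperplane in $B$.

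\begin{Lemma}\label{l:hyp}
Let $A\le B$ be flats.
\begin{enumerate}
\item $\Gamma(B)\subseteq\Gamma(A)\cup\xi(A)$.
\item For $e\in\Gamma(B)$, we have $A\le B_e$ if and only if $e\in\xi(A)$.
In particular, $B_e$ does not depend on the choice of $Y$.
\item If $A\ne B$, then $A\le B_e$ for some $e\in\Gamma(B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $Y\subseteq\xi(A)$. For $e\in\Gamma(B)$, applying parts (2) and (3) of
Lemma~\ref{l:flats} to $Y\cup e$ gives (1) and (2), respectively. If $A\ne B$,
then $Y$ is not a basis of $\xi(A)$, so $\xi(A)$ meets $\Gamma(Y)$. This gives
(3).
\end{proof}

\begin{Remark}
In \cite{ST}, equivalence is also described by requiring that the same subsets
can be added to $X$ and to $Y$. The descriptions agree: by (IG2) a subset can
be added one element at a time, and $[X]=[Y]$ implies $[X\cup e]=[Y\cup e]$ for
$e\in\Gamma(X)$.
\end{Remark}

\section{Oriented Interval Greedoids}

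The definitions in this section are those of \cite[\S3]{ST}.

\subsection{Covectors}

A \defn{covector} with \defn{support} $A\in\Phi$ is a map
$\alpha:E\to\{0,+,-,1\}$ whose value is $0$ on $\xi(A)$, is $+$ or $-$ on
$\Gamma(A)$, and is $1$ elsewhere. The zeros of $\alpha$ determine $A$, and we
write $\supp\alpha=A$ and $\rk\alpha=\rk A$. Exchanging $+$ and $-$ gives the
covector $-\alpha$.

Let $\alpha$ and $\beta$ have supports $A$ and $B$. Their \defn{separation set}
is
\[
S(\alpha,\beta)=\{e\in\Gamma(A)\cap\Gamma(B):\alpha(e)\ne\beta(e)\}.
\]
Write $\alpha\le\beta$ if $A\le B$ and $S(\alpha,\beta)=\varnothing$. The
\defn{product} $\alpha\circ\beta$ is the covector with support $A\vee B$ whose
sign at $e\in\Gamma(A\vee B)$ is $\alpha(e)$ if $e\in\Gamma(A)$, and $\beta(e)$
otherwise. (Such an $e$ is not in $\xi(A)\cap\xi(B)$, so it is in
$\Gamma(A)\cup\Gamma(B)$ by Lemma~\ref{l:hyp}(1).)

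We shall only multiply covectors with $A\le B$. In that case
Lemma~\ref{l:hyp}(1) shows that $\alpha(e)\ne1$ whenever $\beta(e)\ne1$, and
the familiar rules for sign vectors hold:
\begin{gather}
\alpha\le\beta\iff
\alpha(e)\in\{0,\beta(e)\}\text{ whenever }\beta(e)\ne1,\label{e:order}\\
(\alpha\circ\beta)(e)=
\begin{cases}
\alpha(e),&\text{if }\alpha(e)\ne0,\\
\beta(e),&\text{if }\alpha(e)=0,
\end{cases}
\qquad\text{whenever }\beta(e)\ne1.\label{e:product}
\end{gather}
Moreover $\alpha\circ\beta$ has support $B$, and $\alpha\le\alpha\circ\beta$.
By \eqref{e:order}, the relation $\le$ is a partial order. Rank is strictly
increasing with respect to it. The least flat supports just one covector,
$\hat0$, which is below all others.

\subsection{The axioms}

\begin{Definition}
An \defn{oriented interval greedoid} is an interval greedoid $(E,\F)$ together
with a set $\G$ of covectors such that:
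\begin{itemize}
\item[(OG1)] every flat is the support of some element of $\G$;
\item[(OG2)] $\G$ is closed under $\alpha\mapsto-\alpha$;
\item[(OG3)] $\G$ is closed under the product;
\item[(OG4)] for $\alpha,\beta\in\G$ and $e\in S(\alpha,\beta)$ with
$(\alpha\circ\beta)(e)\ne1$, some $\gamma\in\G$ satisfies $\gamma(e)=0$ and
$\gamma(f)=(\alpha\circ\beta)(f)=(\beta\circ\alpha)(f)$ for every
$f\notin S(\alpha,\beta)$ with $(\alpha\circ\beta)(f)\ne1$.
\end{itemize}
\end{Definition}

Fix such a $\G$. Let $\hG$ be the poset $\G$ with a new greatest element
$\hat1$, to which we assign rank $r+1$. A \defn{facet} of $\beta\in\hG$ is an
element $\delta<\beta$ of $\hG$ with $\rk\delta=\rk\beta-1$. The facets of
$\hat1$ are the elements with support $[\varnothing]$, called \defn{topes}.

\section{The Facets of a Covector}

\subsection{Crossing sequences}

The following definition records where a half circle from $\beta$ to $-\beta$
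meets the hyperplanes.

\begin{Definition}
Let $\beta\in\G$ have support $B$. A \defn{crossing sequence} for $\beta$ is a
sequence $\gamma_1,\dots,\gamma_m$ in $\G$, together with a partition of
$\Gamma(B)$ into nonempty \defn{blocks} $S_1,\dots,S_m$, such that for each $i$:
\begin{itemize}
\item[(C1)] $\supp\gamma_i=B_e$ for every $e\in S_i$;
\item[(C2)] $\gamma_i$ agrees with $-\beta$ on the blocks before $S_i$, and
with $\beta$ on the blocks after $S_i$.
\end{itemize}
A crossing sequence for $\hat1$ consists of a single tope $\gamma_1$.
\end{Definition}

\begin{Lemma}\label{l:cross}
If $\beta,\pi\in\G$ have the same support, then $\beta$ has a crossing sequence
with $S(\beta,\pi)=S_1\cup\dots\cup S_k$ for some $0\le k\le m$.
\end{Lemma}

\begin{proof}
Let $B$ be the common support. Each $\tau\in\G$ with support $B$ is determined
by the set $S(\beta,\tau)$. These sets include
$\varnothing\subseteq S(\beta,\pi)\subseteq\Gamma(B)$, the last by (OG2).
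Extend this to a maximal chain of such sets, and let
$\beta=\tau_0,\dots,\tau_m=-\beta$ be the corresponding covectors. The sets
$S_i=S(\tau_{i-1},\tau_i)$ partition $\Gamma(B)$, and $\pi=\tau_k$ for some $k$.

Fix $i$ and $e\in S_i$. Since $\tau_{i-1}\circ\tau_i=\tau_{i-1}$, axiom (OG4)
gives $\gamma\in\G$ that vanishes on $\xi(B)\cup e$ and agrees with
$\tau_{i-1}$ on $\Gamma(B)\setminus S_i$. In particular $\supp\gamma\le B_e$.
Choose $\eta\in\G$ with support $B_e$, by (OG1), and put
$\gamma_i=\gamma\circ\eta\in\G$. Then $\gamma_i$ has support $B_e$, and it
satisfies (C2) by \eqref{e:product}.

The products $\gamma_i\circ\tau_{i-1}$ and $\gamma_i\circ\tau_i$ belong to $\G$,
have support $B$, and agree with $\tau_{i-1}$ outside $S_i$. Since the chain is
maximal, each is one of $\tau_{i-1},\tau_i$. They differ at $e$, so they differ
at every $f\in S_i$. This forces $\gamma_i(f)=0$, that is, $B_e\le B_f$. These
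flats have equal rank, so they coincide, and (C1) holds.
\end{proof}

In particular, every $\beta\in\hG$ has a crossing sequence. Fix one, and put
$H_i=\supp\gamma_i$. If $\beta\ne\hat1$, then Lemma~\ref{l:hyp}(2) shows that,
for $\alpha<\beta$,
\begin{equation}\label{e:blocks}
\alpha\text{ has a zero in }S_i
\iff\supp\alpha\le H_i
\iff\alpha\text{ vanishes on }S_i.
\end{equation}
The $H_i$ are distinct, because $\gamma_i$ vanishes on $S_i$ and on no other
block.

The \defn{index} of $\alpha<\beta$ is the least $i$ with $\supp\alpha\le H_i$.
It exists by Lemma~\ref{l:hyp}(3) if $\beta\ne\hat1$, and it is $1$ if
$\beta=\hat1$. Comparing ranks, we see that a facet of index $i$ has support
$H_i$. So if $\beta\ne\hat1$, the zeros of that facet in $\Gamma(\supp\beta)$
form exactly the block $S_i$.

\subsection{The first facet above a covector}

A linear order on the facets of $\beta$ is \defn{compatible} with the crossing
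sequence if $\delta$ precedes $\delta'$ whenever
\begin{itemize}
\item $\delta$ has smaller index than $\delta'$, or
\item both have index $i$, and
$S(\delta,\gamma_i)\subsetneq S(\delta',\gamma_i)$.
\end{itemize}
To obtain such an order, sort by the index $i$ and then by
$|S(\delta,\gamma_i)|$.

\begin{Lemma}\label{l:first}
Fix a crossing sequence for $\beta\in\hG$ and a compatible order. Let
$\alpha<\beta$ have index $j$.
\begin{enumerate}
\item $\alpha\circ\gamma_j$ is a facet of $\beta$ of index $j$, and it is the
first facet above $\alpha$.
\item Let $\delta\ge\alpha$ be a facet of $\beta$ of index $i$. Then $\alpha$ is
below a facet preceding $\delta$ if and only if $\alpha$ has a zero in
$S(\delta,\gamma_i)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\phi=\alpha\circ\gamma_j\in\G$. Then $\phi\ge\alpha$ and $\supp\phi=H_j$,
so $\phi$ is a facet of index $j$ provided that $\phi\le\beta$. This is clear
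for $\beta=\hat1$. Otherwise we check it block by block, using \eqref{e:order}
and \eqref{e:product}. Before $S_j$, the covector $\alpha$ has no zeros, so
$\phi=\alpha=\beta$ there. On $S_j$ we have $\phi=0$. After $S_j$ we have
$\gamma_j=\beta$, and hence $\phi=\beta$.

Now let $\delta\ge\alpha$ be a facet of index $i$. Necessarily $i\ge j$.

If $i>j$, then $\phi$ precedes $\delta$. On $S_j$ we have
$\delta=\beta=-\gamma_i$ and $\alpha=0$, so $\alpha$ has a zero in
$S(\delta,\gamma_i)$.

If $i=j$, compare signs on $\Gamma(H_j)$. We have $\phi=\alpha=\delta$ where
$\alpha$ is nonzero, and $\phi=\gamma_j$ where $\alpha$ is zero. Thus
$S(\phi,\gamma_j)$ is obtained from $S(\delta,\gamma_j)$ by removing the zeros
of $\alpha$. If nothing is removed, then $\phi=\delta$. Otherwise $\phi$
precedes $\delta$.

So $\delta$ never precedes $\phi$, and $\phi$ precedes $\delta$ exactly when
$\alpha$ has a zero in $S(\delta,\gamma_i)$. This proves both statements.
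\end{proof}

\begin{Example}
For the antimatroid of three collinear points $x,y,z$, every subset except
$\{y\}$ is feasible, and $\G$ consists of all covectors. The tope
$\beta=(+,1,+)$ has the crossing sequence $\gamma_1=(0,+,+)$,
$\gamma_2=(-,+,0)$, with blocks $\{x\}$ and $\{z\}$. There are two facets of
each index, and the compatible order is
\[
(0,+,+),\quad(0,-,+),\quad(+,+,0),\quad(+,-,0).
\]
The covector $\alpha=(0,-,0)$ has index $1$, and the first facet above it is
$\alpha\circ\gamma_1=(0,-,+)$.
\end{Example}

\subsection{\texorpdfstring{$\hG$}{G} is graded and thin}

A graded poset is \defn{thin} if each interval of length two has exactly two
elements besides its endpoints.

\begin{Proposition}\label{p:thin}
The poset $\hG$ is graded by $\rk$, and it is thin.
\end{Proposition}

\begin{proof}
By Lemma~\ref{l:first}(1), every $\alpha<\beta$ is below a facet of $\beta$.
Hence the elements covered by $\beta$ are its facets, and $\hG$ is graded by
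$\rk$.

Let $[\alpha,\beta]$ have length two, and let $M\ne\varnothing$ be the set of
facets of $\beta$ above $\alpha$. Fix a crossing sequence for $\beta$ and a
compatible order. Then $-\gamma_m,\dots,-\gamma_1$, with the blocks reversed, is
also a crossing sequence for $\beta$. The reverse order is compatible with it,
because $S(\delta,-\gamma_i)=\Gamma(H_i)\setminus S(\delta,\gamma_i)$ for every
facet $\delta$ with support $H_i$.

Let $\delta\in M$ have support $H_i$. By Lemma~\ref{l:cross}, $\delta$ has a
crossing sequence in which $S(\delta,\gamma_i)$ is a union of blocks. As
$\alpha$ is a facet of $\delta$, its zeros in $\Gamma(H_i)$ form a single one of
the blocks. Therefore $\alpha$ has a zero in exactly one of
$S(\delta,\gamma_i)$ and $S(\delta,-\gamma_i)$. Applying Lemma~\ref{l:first}(2)
to the order and to its reverse, we find that $\delta$ is the first or the last
element of $M$, but not both. This holds for every $\delta\in M$, so $|M|=2$.
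\end{proof}

\section{CW-spheres from Crossing Sequences}

\subsection{CW-spheres}

A \defn{regular CW-sphere} is a finite regular cell complex whose underlying
space is homeomorphic to a sphere; the $(-1)$-sphere is empty. Its
\defn{augmented face poset} consists of the closed cells ordered by inclusion,
together with a least element (the empty cell) and a greatest element. The
result to be proved is \cite[Theorem~6.1.1]{ST}, in the shellable form that the
proof there provides.

\begin{Theorem}[Saliola--Thomas]\label{t:sphere}
For every oriented interval greedoid $(E,\F,\G)$, the poset $\hG$ is isomorphic
to the augmented face poset of a shellable regular CW-sphere of dimension
$r-1$.
\end{Theorem}

The chains of $\G\setminus\{\hat0\}$ form the barycentric subdivision of this
complex, so we also obtain the following.

\begin{Corollary}
The order complex of $\hG\setminus\{\hat0,\hat1\}$ is a simplicial sphere.
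\end{Corollary}

We recall a notion due to Bj\"orner and Wachs \cite{BW}. Let $P$ be a finite
bounded graded poset with a linear order on its coatoms. For a coatom $\delta$,
let $Q_\delta$ be the set of coatoms of $[\hat0,\delta]$ that are below some
coatom of $P$ preceding $\delta$. The order is a \defn{recursive coatom
ordering} if $P$ has length one, or if for every coatom $\delta$:
\begin{itemize}
\item[(i)] $[\hat0,\delta]$ has a recursive coatom ordering that begins with
the elements of $Q_\delta$;
\item[(ii)] if $\alpha<\delta$ is below a coatom preceding $\delta$, then
$\alpha\le\phi$ for some $\phi\in Q_\delta$.
\end{itemize}

\begin{Theorem}[{Bj\"orner \cite{Bj}; see \cite[Theorem~4.7.24]{OM}}]
\label{t:bjorner}
A finite bounded graded poset of length $d+2$ that is thin and has a recursive
coatom ordering is isomorphic to the augmented face poset of a shellable
regular CW-sphere of dimension $d$.
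\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{t:sphere}]
By Proposition~\ref{p:thin}, $\hG$ is graded of length $r+1$ and thin. It has a
recursive coatom ordering by the case $\beta=\hat1$ of Proposition~\ref{p:rco}
below. Apply Theorem~\ref{t:bjorner}.
\end{proof}

\subsection{A recursive coatom ordering}

\begin{Proposition}\label{p:rco}
Let $\beta\in\hG$, $\beta\ne\hat0$. Any order on the facets of $\beta$ that is
compatible with a crossing sequence is a recursive coatom ordering of
$[\hat0,\beta]$.
\end{Proposition}

\begin{proof}
We use induction on $\rk\beta$, the case of rank one being trivial. Let
$\rk\beta\ge2$, and let $\delta$ be a facet of $\beta$ of index $i$. By
Lemma~\ref{l:cross}, $\delta$ has a crossing sequence whose first $k$ blocks
have union $S(\delta,\gamma_i)$, for some $k$. Choose an order on the facets of
$\delta$ compatible with it. By induction, this is a recursive coatom ordering
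of $[\hat0,\delta]$. From now on, indices refer to the crossing sequence for
$\delta$.

By Lemma~\ref{l:first}(2), an element $\alpha<\delta$ is below a facet of
$\beta$ preceding $\delta$ if and only if it has a zero in
$S(\delta,\gamma_i)$. By \eqref{e:blocks}, this happens if and only if $\alpha$
has index at most $k$. In particular, $Q_\delta$ consists of the facets of
$\delta$ of index at most $k$. These come first, which proves (i). By
Lemma~\ref{l:first}(1), every $\alpha<\delta$ is below a facet of $\delta$ with
the same index as $\alpha$, which proves (ii).
\end{proof}

For $\beta=\hat1$, the compatible orders are the linear extensions of the tope
poset, in which topes $\delta$ are compared by inclusion of the sets
$S(\delta,\gamma_1)$. So we also recover the statement of \cite[\S6.2]{ST} that
each such linear extension is a recursive coatom ordering of $\hG$.

\subsection{Face enumeration}

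The formula of \cite[Theorem~6.3.1]{ST} now follows from Euler's relation and
M\"obius inversion. This method goes back to Zaslavsky \cite{Za}; see
\cite{MSS} for such counts in the wider setting of left regular bands. Let
$\mu$ be the M\"obius function of $\Phi$.

\begin{Corollary}
Let $A_1>\dots>A_{k+1}$ be a chain in $\Phi$ ending at the least flat. The
number of chains $\alpha_1>\dots>\alpha_{k+1}$ in $\G$ with
$\supp\alpha_i=A_i$ for all $i$ is
\[
\prod_{i=1}^{k}\ \sum_{B\in[A_{i+1},A_i]}|\mu(B,A_i)|.
\]
\end{Corollary}

\begin{proof}
The proof of Theorem~\ref{t:sphere} applies to $\{\beta\in\G:\supp\beta\le A\}$
for any flat $A$, with the covectors of support $A$ serving as topes. The
augmented face poset of a regular CW-sphere is Eulerian, so each of its
intervals of positive length has equally many elements of even and odd rank
\cite[\S3.8]{Sta}. Fix $\alpha\in\G$ with support $C$, and let $n(B)$ count the
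$\beta\ge\alpha$ in $\G$ with support $B$. For every $A\ge C$, the interval from
$\alpha$ to the adjoined top element gives
\[
\sum_{B\in[C,A]}(-1)^{\rk B}\,n(B)=(-1)^{\rk A}.
\]
By M\"obius inversion, $n(A)=\sum_{B\in[C,A]}(-1)^{\rk A-\rk B}\mu(B,A)$.

The lattice $\Phi$ is lower semimodular: by Lemma~\ref{l:hyp}, two distinct
flats covered by $[Y]$ have the form $[Y\cup e]$ and $[Y\cup f]$, and both cover
$[Y\cup\{e,f\}]$. The M\"obius function of such a lattice satisfies
$(-1)^{\rk A-\rk B}\mu(B,A)\ge0$ \cite[\S3.10]{Sta}. Hence
$n(A)=\sum_{B\in[C,A]}|\mu(B,A)|$. Choosing $\alpha_k,\dots,\alpha_1$ in turn,
starting from $\alpha_{k+1}=\hat0$, gives the product.
\end{proof}

\providecommand{\texorpdfstring}[2]{#1}

\end{document}
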